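\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newtheorem{claim}{Claim}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HC}{\mathrm{HC}}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}

\title{On ergodic operators with a prevalent set of\\ hypercyclic vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $1\le p<\infty$. We construct a weighted backward shift on $\ell_p$ which is chaotic and strongly mixing for a Gaussian measure of full support, and whose hypercyclic vectors form a prevalent set. This answers in the negative a question raised by Bayart and Matheron in 2011, who expected this set to be non-prevalent, and even Haar null, for every operator that is ergodic in the Gaussian sense. We also find the exact summability exponent of the weights at which such shifts appear. A second construction gives, on every complex Banach space with an unconditional basis, a counterexample whose non-hypercyclic vectors form a countable union of proper linear subspaces.
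\end{abstract}

\tableofcontents

\section{Introduction and Main Results}
\label{sec:intro}

Throughout, $T$ denotes a bounded linear operator on a separable, infinite-dimensional complex Banach space $X$. A vector $x$ is \emph{hypercyclic} for $T$ when its orbit $\{T^nx:n\ge0\}$ is dense in $X$, and $\HC(T)$ stands for the set of all such vectors. The operator is \emph{chaotic} if it has a hypercyclic vector and a dense set of periodic points.

As soon as $\HC(T)$ is nonempty, it is a dense $G_\delta$ set; see the monographs \cite{BMbook,GP}. Our subject is the size of $\HC(T)$ in the sense of measure, which can be understood in two ways.

The first uses measures adapted to $T$. One says that $T$ is \emph{ergodic} (respectively, \emph{strongly mixing}) \emph{in the Gaussian sense} if it preserves a Gaussian probability measure of full support and is ergodic (respectively, strongly mixing) for that measure. Almost every vector is then hypercyclic, and its orbit visits each nonempty open set with positive frequency. We refer to Bayart and Grivaux \cite{BG} and to Bayart and Matheron \cite{BM} for this theory.

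The second does not depend on $T$. Following Christensen \cite{Chr}, a Borel set $A\subset X$ is \emph{Haar null} if some Borel probability measure $\mu$ on $X$ satisfies
\[
\mu(x+A)=0\qquad\text{for every }x\in X.
\]
The complement of a Haar null set is called \emph{prevalent} \cite{HSY}. In finite dimension, the Haar null sets are the Borel sets of Lebesgue measure zero.

Bayart \cite{Bay} and Bayart, Matheron and Moreau \cite{BMM} examined how small $X\setminus\HC(T)$ can be for classical operators, in terms of porosity and of Haar null sets; see \cite{Auge} for related results on the growth of orbits. Preiss asked whether $\HC(T)$ can be prevalent in a Hilbert space. Grivaux and Roginskaya \cite{GR} showed that it can: they built an operator whose non-hypercyclic vectors form a null set for every Gaussian measure of full support. There are even operators for which all nonzero vectors are hypercyclic, on $\ell_1$ by a theorem of Read \cite{Read}, and on Hilbert space according to the recent preprint \cite{ISP}. None of these examples is ergodic in the Gaussian sense, for a reason recalled in Subsection~\ref{sub:eigen}.

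The standard examples of ergodic operators are weighted shifts. A \emph{weight sequence} is a bounded sequence $\mathbf w=(\omega_n)_{n\ge1}$ of nonzero complex numbers. It defines on $\ell_p$, $1\le p<\infty$, the \emph{weighted backward shift}
\[
B_{\mathbf w}\bigl((x_n)_{n\ge0}\bigr)=(\omega_{n+1}x_{n+1})_{n\ge0}.
\]
The ergodic shifts are known. The following statement combines \cite[Section~1, Example~1]{BM}, \cite[Theorem~4]{BR} and \cite[Section~4.1]{GP}.

\begin{theorem}
\label{thm:known}
For a weighted backward shift $B_{\mathbf w}$ on $\ell_p$, $1\le p<\infty$, each of the following conditions implies the others:
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
\item the weights satisfy
\begin{equation}
\label{eq:summable}
\sum_{n\ge1}|\omega_1\cdots\omega_n|^{-p}<\infty;
\end{equation}
\item $B_{\mathbf w}$ is chaotic;
\item $B_{\mathbf w}$ is ergodic in the Gaussian sense;
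\item $B_{\mathbf w}$ is strongly mixing in the Gaussian sense.
\end{enumerate}
\end{theorem}

In \cite[Section~7.7]{BM}, Bayart and Matheron compared the two meanings of ``almost every vector''. They expected both of the following questions to have an affirmative answer.

\begin{question}
\label{q:null}
Is $\HC(T)$ Haar null whenever $T$ is ergodic in the Gaussian sense?
\end{question}

\begin{question}
\label{q:prev}
Is it at least true that $\HC(T)$ is not prevalent whenever $T$ is ergodic in the Gaussian sense?
\end{question}

They proved that $\HC(B_{\mathbf w})$ is Haar null for a large class of ergodic shifts, which contains the multiples $\lambda B$, $|\lambda|>1$, of the unweighted shift. To our knowledge both questions have remained open. Our first main result shows that both answers are negative, already for weighted shifts on Hilbert space, and locates the exponent at which the expected behaviour breaks down.

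\begin{theorem}
\label{thm:shift}
Let $1\le p<\infty$.
\begin{enumerate}[label=\textup{(\alph*)},noitemsep]
\item There is a weight sequence $\mathbf w$ satisfying \eqref{eq:summable}, with $1<\omega_n\le(1+1/n)^{2/p}$ for all $n$, such that $\HC(B_{\mathbf w})$ is prevalent in $\ell_p$.
\item If a weight sequence $\mathbf w$ satisfies $\sum_{n\ge1}|\omega_1\cdots\omega_n|^{-q}<\infty$ for some $0<q<p$, then the set of all $x\in\ell_p$ with $\|B_{\mathbf w}^nx\|\to\infty$ is prevalent. In particular, $\HC(B_{\mathbf w})$ is Haar null.
\end{enumerate}
\end{theorem}

By Theorem~\ref{thm:known}, the shift in (a) is chaotic and strongly mixing in the Gaussian sense. For $p=2$ it also gives an answer to the question of Preiss which requires no construction of Read's type. Part (b) is a short Borel--Cantelli argument, included to show that the exponent in (a) cannot be lowered.

The measure which proves (a) is the law of a random series of finitely supported vectors placed far apart. Deterministic series of this kind are the usual source of hypercyclic vectors for shifts \cite{Salas}, and using many terms to cover a continuum of possibilities is familiar from common hypercyclicity \cite{CS}. Weights of size $1+O(1/n)$ keep $B_{\mathbf w}^n$ uniformly bounded on the coordinates far beyond $n$, a fact exploited in the block construction of \cite[Section~5]{AABF}. We also average over $n$, much as in the study of absolutely Ces\`aro bounded shifts in \cite{BBMP}. The new ingredient is the choice of the weights. On certain very long time intervals, \emph{every} orbit spends at least half of its time near a compact set which can be covered by relatively few small balls. A random search through these balls then has time to succeed.

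The simplest way for a set to be prevalent is to contain almost every point of every line with a given direction. For chaotic shifts this never happens to the set of hypercyclic vectors (Remark~\ref{rem:lines}). Our second main result shows that it does happen for other ergodic operators, on a larger class of spaces.

\begin{theorem}
\label{thm:cantor}
Let $X$ be a complex Banach space with an unconditional basis. There is an invertible operator $T$ on $X$, chaotic and ergodic in the Gaussian sense, with the following properties:
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
\item $X\setminus\HC(T)$ is $\sigma$-porous and is a countable union of proper linear subspaces;
\item if $v\in\HC(T)$ and $x\in X$, then $x+\lambda v\in\HC(T)$ for all but countably many $\lambda\in\C$.
\end{enumerate}
In particular, $\HC(T)$ is prevalent.
\end{theorem}

The proof determines $\HC(T)$ exactly. We identify each vector of $X$ with a finitely additive set function on the Cantor set, and show that a vector is hypercyclic if and only if its variation is infinite on every cylinder. Ergodic operators with a Cantor set of very closely spaced eigenvalues occur in \cite{BadG,EG}, and \cite{DFGP} constructs chaotic and frequently hypercyclic operators on spaces with an unconditional decomposition. The idea of making the powers of $T$ approximate a large commutative family of operators appears in \cite{GR}, where the family consists of polynomials in $T$. Here it consists of unimodular multipliers, by analogy with Kronecker sets \cite[Chapter~5]{Rudin}.

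Section~\ref{sec:background} collects definitions and known facts. Theorems~\ref{thm:shift} and~\ref{thm:cantor} are proved in Sections~\ref{sec:shift} and~\ref{sec:cantor}, which are independent of each other. Each of the two proofs relies on one lemma and one claim whose verification is deferred: the lemmas are in Section~\ref{sec:lemmas}, and the claims are proved in Section~\ref{sec:claims}.

\section{Background and Notation}
\label{sec:background}

We write $\N_0=\{0,1,2,\dots\}$ and $\T=\{\lambda\in\C:|\lambda|=1\}$. The open ball with centre $y$ and radius $r$ is $U(y,r)$, and $c_{00}$ is the space of finitely supported sequences.

\subsection{Haar Null and Porous Sets}

A countable union of Haar null sets is Haar null \cite{Chr}. Since $X$ is not Haar null, no prevalent set is Haar null. Both notions are preserved by isomorphisms. We use the definition in the following form: a Borel set $G\subset X$ is prevalent if there is an $X$-valued random vector $\xi$ such that
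\begin{equation}
\label{eq:prevalent}
\mathbb P(z+\xi\in G)=1\qquad\text{for every }z\in X.
\end{equation}

A set $F\subset X$ is \emph{porous} if there is $c>0$ such that every $a\in F$ is a limit of points $y\ne a$ with $U(y,c\|y-a\|)\cap F=\emptyset$. A set is \emph{$\sigma$-porous} if it is a countable union of porous sets. The next fact is well known.

\begin{lemma}
\label{lem:porous}
A closed convex set $F\subset X$ with empty interior is porous.
\end{lemma}

\begin{proof}
Let $a\in F$ and $\varepsilon>0$, and take $b\notin F$ with $\|b-a\|<\varepsilon$. There is a real-linear functional $f$ of norm one with $\sup_Ff<f(b)$. Choose a unit vector $v$ with $f(v)>1/2$ and put $y=b+\varepsilon v$. Then $f>f(b)$ on $U(y,\varepsilon/2)$, so this ball misses $F$. Since $0<\|y-a\|<2\varepsilon$, the constant $c=1/4$ works.
\end{proof}

\subsection{Unimodular Eigenvectors}
\label{sub:eigen}

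We need the following consequence of \cite[Theorem~1.1 and Corollary~1.2]{BM}.

\begin{theorem}
\label{thm:BM}
Suppose that, for every countable set $\Lambda\subset\T$, the eigenvectors of $T$ with eigenvalue in $\T\setminus\Lambda$ span a dense subspace of $X$. Then $T$ is ergodic in the Gaussian sense. If $X$ has cotype $2$, the converse holds.
\end{theorem}

Suppose that $(x_n)$ is a sequence of eigenvectors with unimodular eigenvalues and dense span, scaled so that $\sum\|x_n\|<\infty$. If the $g_n$ are independent standard complex Gaussian variables, then the law of $\sum g_nx_n$ is a Gaussian measure of full support, and it is carried by vectors with bounded orbit. Thus, on Hilbert space or on $\ell_1$, an operator whose non-hypercyclic vectors are null for all such measures cannot be ergodic in the Gaussian sense. This applies to the examples of \cite{GR,Read,ISP} mentioned above. The same argument shows that the exceptional sets in Theorems~\ref{thm:shift}(a) and~\ref{thm:cantor} cannot be null for all Gaussian measures of full support.

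\subsection{Weighted Sequence Spaces}
\label{sub:weighted}

For a sequence $\rho=(\rho_n)_{n\ge0}$ of positive numbers, $\ell_p(\rho)$ is the space of complex sequences $z=(z_n)_{n\ge0}$ such that
\[
\|z\|^p:=\sum_{n\ge0}|z_n|^p\rho_n<\infty.
\]
We denote the unweighted shifts by $Bz=(z_1,z_2,\dots)$ and $Sz=(0,z_0,z_1,\dots)$. If
\begin{equation}
\label{eq:conjugacy}
\rho_n=\rho_0\,|\omega_1\cdots\omega_n|^{-p}\qquad(n\ge1),
\end{equation}
then $(x_n)\mapsto(\omega_1\cdots\omega_nx_n)$ is a multiple of an isometry from $\ell_p$ onto $\ell_p(\rho)$, and it conjugates $B_{\mathbf w}$ to $B$. Condition \eqref{eq:summable} becomes $\sum\rho_n<\infty$. We prove Theorem~\ref{thm:shift} in this setting.

\section{Proof of Theorem~\ref{thm:shift}}
\label{sec:shift}

\subsection{Construction of the weight sequence}

Define integers by
\[
N_1:=1,\qquad D_k:=2^kN_{k-1},\qquad N_k:=4^{D_k^2}\qquad(k\ge2).
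\]
Thus, for $k\ge2$,
\begin{equation}
\label{eq:scales}
2^k\le D_k\qquad\text{and}\qquad 4N_{k-1}\le D_k\le\sqrt{N_k}\le N_k/2.
\end{equation}
Put
\begin{equation}
\label{eq:rho}
\rho_n:=\sum_{j\ge1}2^{-j}\frac{N_j}{(N_j+n)^2}\quad(n\ge0),
\qquad
\omega_n:=\Bigl(\frac{\rho_{n-1}}{\rho_n}\Bigr)^{1/p}\quad(n\ge1).
\end{equation}
Then \eqref{eq:conjugacy} holds. By Lemma~\ref{lem:rho}, we have $1<\omega_n\le(1+1/n)^{2/p}$ and
\begin{equation}
\label{eq:rho-basic}
\rho_n\le\frac1{n+1},\qquad\sum_{n\ge0}\rho_n\le2.
\end{equation}
In particular, $\mathbf w$ satisfies \eqref{eq:summable}. To prove (a), we construct a random vector $\xi$ in $\ell_p(\rho)$ satisfying \eqref{eq:prevalent} with $G=\HC(B)$.

\subsection{Construction of a random vector $\xi$}

Fix $k\ge2$ and write $D=D_k$. Consider the grid
\[
\Gamma_k:=\Bigl\{\frac{a+ib}{D}:a,b\in\mathbb Z,\ |a|,|b|\le2D^3\Bigr\}.
\]
Since $D\ge4$, it has $(4D^3+1)^2\le D^9$ points. All of them have modulus at most $3D^2$, and every complex number of modulus at most $2D^2$ is within $1/D$ of one of them. Let $\mathscr A_k$ be the set of sequences $a=(a_0,\dots,a_{D-1},0,0,\dots)$ with $a_0,\dots,a_{D-1}\in\Gamma_k$. Then
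\begin{equation}
\label{eq:card}
\#\mathscr A_k\le D^{9D}.
\end{equation}
Set
\[
J_k:=D^{10D},\qquad\gamma_k:=3D^{10D+3}\,2^{-D^2/p}.
\]
The integers $D_k$ are strictly increasing, so $\sum_k\gamma_k<\infty$. If $a\in\mathscr A_k$ and $s\ge\sqrt{N_k}=2^{D^2}$, then \eqref{eq:rho-basic} gives
\begin{equation}
\label{eq:far}
\|S^sa\|\le3D^2\,(D/s)^{1/p}\le3D^3\,2^{-D^2/p}=\frac{\gamma_k}{J_k}.
\end{equation}

Let $I_k:=\{N_k,\dots,2N_k-1\}$. Take independent random variables
\[
n_{k,i},\quad a_{k,i}\qquad(k\ge2,\ 1\le i\le J_k),
\]
with $n_{k,i}$ uniformly distributed on $I_k$ and $a_{k,i}$ uniformly distributed on $\mathscr A_k$. Define
\[
\xi_k:=\sum_{i=1}^{J_k}S^{n_{k,i}}a_{k,i},\qquad\xi:=\sum_{k\ge2}\xi_k.
\]
By \eqref{eq:far}, $\|\xi_k\|\le\gamma_k$. Hence the series converges for every outcome, and $\xi$ is a random vector in $\ell_p(\rho)$.

We record what happens at a time $n\in I_k$ to the terms $\xi_l$ with $l\ne k$. If $l<k$, then $\xi_l$ is supported in $[0,3N_l]$, and $3N_l<N_k\le n$ by \eqref{eq:scales}. If $l>k$, then
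\[
n_{l,i}-n\ge N_l-2N_{l-1}\ge N_l/2\ge\sqrt{N_l},
\]
so \eqref{eq:far} applies to each summand of $B^n\xi_l$. Therefore, for $n\in I_k$,
\begin{equation}
\label{eq:other}
B^n\xi_l=0\quad(l<k),\qquad\|B^n\xi_l\|\le\gamma_l\quad(l>k).
\end{equation}

\subsection{Every translate of $\xi$ is almost surely hypercyclic}

Fix $z\in\ell_p(\rho)$, $y\in c_{00}$ and $\delta>0$. We shall prove that
\begin{equation}
\label{eq:goal}
\mathbb P\bigl(\|B^n(z+\xi)-y\|<3\delta\ \text{for some }n\bigr)=1.
\end{equation}
Letting $y$ run through a countable subset of $c_{00}$ that is dense in $\ell_p(\rho)$, and $\delta$ through the positive rationals, we then obtain $\mathbb P(z+\xi\in\HC(B))=1$, as required.

\smallskip
\noindent\emph{Step 1: Good times.}
Call $n\in I_k$ \emph{good} if
\begin{equation}
\label{eq:good}
\max_{0\le d<D_k}|z_{n+d}|\le D_k^2
\qquad\text{and}\qquad
\sum_{d\ge D_k}|z_{n+d}|^p\rho_d<\delta^p.
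\end{equation}
This notion depends on $z$ and $\delta$, and involves no randomness.

\begin{claim}
\label{claim:good}
For all sufficiently large $k$, at least half of the elements of $I_k$ are good.
\end{claim}

We prove this in Subsection~\ref{sub:claim-good}. From now on, $D=D_k$, and $k$ is so large that the conclusion of the claim holds, that $y$ is supported in $[0,D-1]$, and that
\begin{equation}
\label{eq:large}
\max_d|y_d|\le D^2,\qquad\frac2D<\delta,\qquad\sum_{l\ge k}\gamma_l<\delta.
\end{equation}
If $n\in I_k$ is good, then $|y_d-z_{n+d}|\le2D^2$ for $d<D$. We may therefore fix $b(n)\in\mathscr A_k$ such that
\[
|z_{n+d}+b(n)_d-y_d|\le1/D\qquad(0\le d<D).
\]
Estimating the first $D$ coordinates by \eqref{eq:rho-basic} and the others by \eqref{eq:good}, we get
\begin{equation}
\label{eq:correct}
\|B^nz+b(n)-y\|\le\frac{2^{1/p}}D+\delta<2\delta.
\end{equation}

\smallskip
\noindent\emph{Step 2: An event of large probability.}
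Let $\Omega_k$ be the event that both of the following hold:
\begin{enumerate}[label=\textup{(\Roman*)},noitemsep]
\item for some $i\le J_k$, the time $n_{k,i}$ is good and $a_{k,i}=b(n_{k,i})$;
\item $|n_{k,i}-n_{k,j}|\ge\sqrt{N_k}$ whenever $i\ne j$.
\end{enumerate}
By Claim~\ref{claim:good} and \eqref{eq:card}, a given index $i$ satisfies the requirement in (I) with probability at least $\frac12D^{-9D}$. These events are independent, so (I) fails with probability at most
\[
\bigl(1-\tfrac12D^{-9D}\bigr)^{D^{10D}}\le\exp(-D^D/2).
\]
A given pair $i<j$ violates (II) with probability at most $2/\sqrt{N_k}$. Hence (II) fails with probability at most $J_k^2/\sqrt{N_k}=D^{20D}2^{-D^2}$. It follows that $\mathbb P(\Omega_k)\to1$ as $k\to\infty$.

\smallskip
\noindent\emph{Step 3: Proof of \eqref{eq:goal}.}
Suppose that $\Omega_k$ occurs, take $i$ as in (I), and put $n=n_{k,i}$. If $n_{k,j}<n$, then $n-n_{k,j}\ge\sqrt{N_k}\ge D$ by (II), so $B^n$ annihilates $S^{n_{k,j}}a_{k,j}$. Thus
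\[
B^n\xi_k=b(n)+\sum_{j:\ n_{k,j}>n}S^{n_{k,j}-n}a_{k,j}.
\]
By (II) and \eqref{eq:far}, the last sum has norm at most $\gamma_k$. Together with \eqref{eq:other} and \eqref{eq:large}, this gives
\[
\|B^n\xi-b(n)\|\le\sum_{l\ge k}\gamma_l<\delta.
\]
By \eqref{eq:correct}, we conclude that $\|B^n(z+\xi)-y\|<3\delta$. The event in \eqref{eq:goal} therefore contains $\Omega_k$ for all large $k$, and Step~2 shows that it has probability one. This proves Theorem~\ref{thm:shift}(a).

\subsection{Below the exponent $p$, a prevalent orbit tends to infinity}
\label{sub:below}

Let $\mathbf w$ and $q$ be as in (b). Define $\rho$ by \eqref{eq:conjugacy} with $\rho_0=1$, and put $\theta=q/p\in(0,1)$, so that $\sum\rho_n^\theta<\infty$. Set
\[
R_n:=\rho_n^{-(1-\theta)/p}.
\]
Let $\eta=(\eta_n)_{n\ge0}$ have independent coordinates, with $\eta_n$ uniformly distributed on the disc $\{|\lambda|\le R_n\}$. Since $\sum R_n^p\rho_n=\sum\rho_n^\theta<\infty$, this is a random vector in $\ell_p(\rho)$. Choose an integer $s\ge1$ with $2s(1-\theta)/p\ge\theta$. Then $\sum R_n^{-2s}<\infty$.

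For $z\in\ell_p(\rho)$ and $M>0$, independence gives
\[
\mathbb P\Bigl(\max_{0\le d<s}|z_{n+d}+\eta_{n+d}|\le M\Bigr)
\le\prod_{d=0}^{s-1}\frac{M^2}{R_{n+d}^2}
\le M^{2s}\sum_{d=0}^{s-1}R_{n+d}^{-2s}.
\]
The right-hand side is summable in $n$. By the Borel--Cantelli lemma, applied for each integer $M$, the maximum on the left tends to infinity almost surely. Hence $\|B^n(z+\eta)\|\to\infty$ almost surely. In view of \eqref{eq:prevalent}, this proves Theorem~\ref{thm:shift}(b).

\begin{remark}
\label{rem:density}
For the shift in (a), the orbit of a prevalent vector is dense, but it does not have the statistical behaviour of a Gaussian-typical orbit. Indeed, whenever $\sum\rho_n<\infty$, we can choose $R_n\to\infty$ with $\sum R_n^p\rho_n<\infty$ and define $\eta$ as above. For each $z$, the events $\{|z_n+\eta_n|<1\}$ are independent and their probabilities tend to zero. By the strong law of large numbers, almost surely they occur along a set of density zero. Thus the orbit of a prevalent vector visits the open set $\{y:|y_0|<1\}$ with frequency zero.
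\end{remark}

\begin{remark}
\label{rem:lines}
Suppose that $\sum\rho_n<\infty$ and let $v\in\ell_p(\rho)$. The sequence $z=(1+|v_n|)_{n\ge0}$ belongs to $\ell_p(\rho)$. If $|\lambda|\le1$, all coordinates of $z+\lambda v$ have modulus at least $1$, so $z+\lambda v\notin\HC(B)$. Hence no chaotic shift on $\ell_p$ has property (ii) of Theorem~\ref{thm:cantor}.
\end{remark}

\section{Proof of Theorem~\ref{thm:cantor}}
\label{sec:cantor}

Let $(e_k)_{k\ge0}$ be a normalized unconditional basis of $X$, with coordinate functionals $e_k^*$. We write $x_k=e_k^*(x)$, and note that $x_k\to0$ for each $x\in X$. Fix $\kappa\ge1$ such that
\[
\Bigl\|\sum_kc_kx_ke_k\Bigr\|\le\kappa\,\sup_k|c_k|\,\|x\|
\]
for all $x\in X$ and all bounded complex sequences $(c_k)$. Let $P_m$ be the basis projection onto $X_m:=\operatorname{span}\{e_k:k<2^m\}$.

\subsection{Construction of an algebra of multipliers}
\label{sub:multipliers}

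Let $\Delta=\{0,1\}^{\N_0}$ be the Cantor set. We identify each $k\in\N_0$ with the sequence of its binary digits, the lowest digit first. In this way $\N_0$ is a dense subset of $\Delta$. For $m\ge0$ and $0\le l<2^m$, the \emph{cylinder} $[l]_m$ is the set of points of $\Delta$ whose first $m$ digits are those of $l$; we call $m$ its \emph{level}. An integer belongs to $[l]_m$ exactly when it is congruent to $l$ modulo $2^m$. A function on $\Delta$ is \emph{of level $m$} if it is constant on each cylinder of level $m$. Every locally constant function is of level $m$ for all large $m$.

Let $m(k)$ be the least $m\ge0$ with $k<2^m$, and put
\[
C_k:=[k]_{m(k)},\qquad\chi_k:=\one_{C_k}\quad(k\ge0),\qquad k^-:=k-2^{m(k)-1}\quad(k\ge1).
\]
The functions $\chi_k$ form the classical van der Put system. They separate the points of $\Delta$, and
\begin{equation}
\label{eq:triangular}
\chi_k(k)=1,\qquad\chi_k(l)=0\quad(0\le l<k).
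\end{equation}
Moreover, for $k\ge1$, the difference $\chi_j(k)-\chi_j(k^-)$ equals $1$ if $j=k$ and $0$ otherwise. Indeed, if $m(j)<m(k)$, then $k\equiv k^-$ modulo $2^{m(j)}$. If $m(j)\ge m(k)$, then $k^-<j$, so $k^-\notin C_j$, while $k\in C_j$ only for $j=k$.

Define a continuous map $E:\Delta\to X$ by
\[
E(t):=\sum_{k\ge0}2^{-k}\chi_k(t)e_k.
\]
The preceding observation says that
\begin{equation}
\label{eq:dipole}
E(k)-E(k^-)=2^{-k}e_k\qquad(k\ge1).
\end{equation}
By \eqref{eq:triangular}, the vectors $E(l)$, $l<2^m$, form a basis of $X_m$. Hence $E(\Delta)$ spans a dense subspace of $X$. By continuity, so does $E(\Delta')$ for every dense subset $\Delta'$ of $\Delta$.

Let $u:\Delta\to\C$ be of level $m$. By unconditionality, there is a bounded operator $M_u$ on $X$ such that
\[
M_uE(l)=u(l)E(l)\quad(l<2^m),\qquad M_ue_k=u(k)e_k\quad(k\ge2^m).
\]
For $k\ge2^m$ we have $u(k)=u(k^-)$. So \eqref{eq:dipole} and induction give $M_uE(k)=u(k)E(k)$ for all $k\in\N_0$, and by continuity
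\begin{equation}
\label{eq:multiplier}
M_uE(t)=u(t)E(t)\qquad(t\in\Delta).
\end{equation}
This identity determines $M_u$. Thus $M_u$ does not depend on $m$, and $u\mapsto M_u$ is a unital algebra homomorphism on the locally constant functions. By construction,
\begin{equation}
\label{eq:tail}
\|M_u(x-P_mx)\|\le\kappa\|u\|_\infty\|x-P_mx\|\qquad\text{if $u$ is of level $m$.}
\end{equation}

For $x\in X$ and a clopen set $A\subset\Delta$, put
\[
\nu_x(A):=e_0^*(M_{\one_A}x).
\]
This is finitely additive in $A$, and linear and continuous in $x$. Since $e_0^*(E(t))=1$, we have $\nu_{E(t)}(A)=\one_A(t)$. The identities
\begin{equation}
\label{eq:masses}
\nu_x(C_k)=2^kx_k,\qquad P_mx=\sum_{l<2^m}\nu_x([l]_m)E(l)
\end{equation}
hold for the vectors $x=E(t)$, and therefore for all $x\in X$. Finally, the \emph{variation} of $x$ on a cylinder $C$ of level $m_0$ is
\[
V_C(x):=\sup_{m\ge m_0}\ \sum_{l:\ [l]_m\subset C}|\nu_x([l]_m)|\in[0,\infty].
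\]

\subsection{Construction of the operator $T$}

Choose primes $q_0<q_1<\cdots$ recursively so that, with $Q_0:=1$ and $Q_k:=q_0\cdots q_{k-1}$,
\begin{equation}
\label{eq:primes}
2\pi\frac{Q_k}{q_k}\,\|M_{\chi_k}\|\le2^{-k}\qquad(k\ge0).
\end{equation}
Each $M_{\chi_k}$ is a nonzero idempotent, so its norm is at least $1$. Hence $q_0\ge7$ and $q_{k+1}\ge6q_k$. Define
\[
T:=\exp\Bigl(2\pi i\sum_{k\ge0}\frac1{q_k}M_{\chi_k}\Bigr).
\]
The series converges in norm by \eqref{eq:primes}, and $T$ is invertible. By \eqref{eq:multiplier},
\[
TE(t)=e^{2\pi i\varphi(t)}E(t),\qquad\text{where }\varphi:=\sum_{k\ge0}\frac{\chi_k}{q_k}.
\]

The function $\varphi$ takes its values in $[0,1)$. It is injective, because the $\chi_k$ separate points and $1/q_k>\sum_{j>k}1/q_j$ for each $k$. So, for any countable $\Lambda\subset\T$, the set of $t$ with $e^{2\pi i\varphi(t)}\notin\Lambda$ has countable complement and is dense in $\Delta$. By Theorem~\ref{thm:BM}, $T$ is ergodic in the Gaussian sense, and in particular $\HC(T)\ne\emptyset$.

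By \eqref{eq:triangular}, $\varphi(l)$ is rational for every $l\in\N_0$. All linear combinations of the vectors $E(l)$, $l\in\N_0$, are therefore periodic, and $T$ is chaotic.

\subsection{The hypercyclic vectors are those of everywhere infinite variation}

We prove that
\begin{equation}
\label{eq:description}
\HC(T)=\{x\in X:V_C(x)=\infty\text{ for every cylinder }C\}.
\end{equation}

Suppose first that $V_C(x)<\infty$ for some cylinder $C$. If $u:\Delta\to\T$ is locally constant and $m$ is large, then
\[
|\nu_{M_ux}(C)|=|e_0^*(M_{u\one_C}x)|=\Bigl|\sum_{l:\ [l]_m\subset C}u(l)\,\nu_x([l]_m)\Bigr|\le V_C(x).
\]
Each $T^n$ is a norm limit of such operators $M_u$, namely those with $u=\exp(2\pi in\sum_{k\le K}\chi_k/q_k)$. Hence the nonzero continuous functional $y\mapsto\nu_y(C)$ is bounded on the orbit of $x$, and $x\notin\HC(T)$.

For the converse, let $\mathscr G_r$, $r\in\N_0$, be the group of locally constant functions $u:\Delta\to\T$ such that $u(0)=u(1)=\dots=u(r)=1$.

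\begin{claim}
\label{claim:powers}
For every $r\in\N_0$ and $u\in\mathscr G_r$, there are $n\in\N_0$ and an operator $W$ such that
\[
T^n=WM_u\qquad\text{and}\qquad\|W-I\|\le\exp(2^{-r})-1.
\]
\end{claim}

We prove this in Subsection~\ref{sub:claim-powers}. Suppose that $V_C(x)=\infty$ for every cylinder $C$, and let $y\in X$. By Lemma~\ref{lem:dense}, for each $r$ there is $u_r\in\mathscr G_r$ with $\|M_{u_r}x-y\|<2^{-r}$. Let $n_r$ and $W_r$ be given by the claim for $u_r$. Then
\[
T^{n_r}x=W_rM_{u_r}x\longrightarrow y\qquad(r\to\infty).
\]
So $x\in\HC(T)$, and \eqref{eq:description} is proved.

Every cylinder contains $C_k$ for infinitely many $k$. By \eqref{eq:masses} and \eqref{eq:description}, it follows for instance that $x$ is hypercyclic whenever $2^k|x_k|\to\infty$.

\subsection{The set of non-hypercyclic vectors is small}

For each cylinder $C$, the function $V_C$ is a supremum of continuous seminorms. Hence
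\[
Z_C:=\{x\in X:V_C(x)<\infty\}
\]
is a linear subspace, and it is the union of the closed convex sets $\{V_C\le n\}$, $n\ge1$. By \eqref{eq:description}, $X\setminus\HC(T)$ is the union of the countably many subspaces $Z_C$. These are proper, since $\HC(T)\neq\emptyset$. The sets $\{V_C\le n\}$ therefore have empty interior, and Lemma~\ref{lem:porous} completes the proof of (i).

Let $v\in\HC(T)$ and $x\in X$. Since $v\notin Z_C$, the line $x+\C v$ meets $Z_C$ in at most one point. This proves (ii). Finally, \eqref{eq:prevalent} holds for $G=\HC(T)$ and $\xi=\lambda v$, where $\lambda$ is uniformly distributed on the unit disc. The proof of Theorem~\ref{thm:cantor} is complete.

\section{Technical Lemmas}
\label{sec:lemmas}

The first lemma concerns the weights of Section~\ref{sec:shift}, and the second the multipliers of Section~\ref{sec:cantor}.

\begin{lemma}
\label{lem:rho}
The sequence $\rho$ defined in \eqref{eq:rho} has the following properties:
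\begin{enumerate}[label=\textup{(\alph*)},noitemsep]
\item $\rho_n\le1/(n+1)$ for $n\ge0$, and $1<\rho_{n-1}/\rho_n\le(1+1/n)^2$ for $n\ge1$;
\item $\rho_d\le4\rho_m$ whenever $m\le2d$;
\item $\sum_{d\ge0}\rho_d\le2$, and $\sum_{d\ge D_k}\rho_d\le6\cdot2^{-k}$ for $k\ge2$;
\item $\rho_m\ge2^{-k}/(25N_k)$ whenever $m\le4N_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $N\ge1$, put $f_N(n)=N/(N+n)^2$. Then $\rho=\sum_{j\ge1}2^{-j}f_{N_j}$, and $\sum_{j\ge1}2^{-j}=1$. We have
\[
f_N(n)\le\frac1{N+n}\le\frac1{n+1},\qquad
1<\frac{f_N(n-1)}{f_N(n)}=\Bigl(1+\frac1{N+n-1}\Bigr)^2\le\Bigl(1+\frac1n\Bigr)^2,
\]
which gives (a). If $m\le2d$, then $N+m\le2(N+d)$, so $f_N(d)\le4f_N(m)$. This gives (b).

Comparison with an integral shows that, for every integer $D\ge0$,
\[
\sum_{d\ge D}f_N(d)\le\frac N{(N+D)^2}+\frac N{N+D}\le\frac{2N}{N+D}.
\]
Taking $D=0$ gives the first part of (c). Taking $D=D_k=2^kN_{k-1}$ gives
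\[
\sum_{d\ge D_k}\rho_d\le\sum_{j<k}2^{-j}\,\frac{2N_{k-1}}{D_k}+\sum_{j\ge k}2^{-j}\cdot2\le2\cdot2^{-k}+4\cdot2^{-k}.
\]
Finally, (d) follows from $\rho_m\ge2^{-k}f_{N_k}(m)\ge2^{-k}f_{N_k}(4N_k)$.
\end{proof}

\begin{lemma}
\label{lem:dense}
In the setting of Section~\ref{sec:cantor}, let $x\in X$ satisfy $V_C(x)=\infty$ for every cylinder $C$. Then $\{M_ux:u\in\mathscr G_r\}$ is dense in $X$ for every $r\in\N_0$.
\end{lemma}

\begin{proof}
For a clopen set $A\subset\Delta$, let $\mathscr G(A)$ be the group of locally constant functions $u:\Delta\to\T$ which equal $1$ outside $A$, and put
\[
Y(A):=\overline{\{M_ux-x:u\in\mathscr G(A)\}}.
\]
The set $Y(A)$ increases with $A$, and $x+Y(A)$ is invariant under $M_v$ for every $v\in\mathscr G(A)$. If $A\cap A'=\emptyset$, $u\in\mathscr G(A)$ and $u'\in\mathscr G(A')$, then $uu'-1=(u-1)+(u'-1)$. Hence
\begin{equation}
\label{eq:additive}
Y(A)+Y(A')\subset Y(A\cup A')\qquad\text{if }A\cap A'=\emptyset.
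\end{equation}

\smallskip
\noindent\emph{Step 1: A real line at each point.}
We show that for every $t\in\Delta$ there is $\zeta_t\in\T$ such that $s\zeta_tE(t)\in Y(A)$ for all $s\in\mathbb R$ and all clopen sets $A$ containing $t$.

For $n\ge1$, let $K_n$ be the cylinder of level $n$ containing $t$. Since $V_{K_n}(x)=\infty$, there is $m\ge n$ such that the numbers $a_l:=\nu_x([l]_m)$, with $[l]_m\subset K_n$, satisfy $\sum|a_l|\ge8n$. Select a set $L$ of these indices such that the $a_l$, $l\in L$, lie in one closed quadrant of $\C$ and $\sum_{l\in L}|a_l|\ge2n$. Put
\[
A_n:=\bigcup_{l\in L}[l]_m,\qquad b_n:=\sum_{l\in L}a_l.
\]
Since the terms lie in one quadrant, $|b_n|\ge\frac12\sum_{l\in L}|a_l|\ge n$. By \eqref{eq:multiplier} and \eqref{eq:masses},
\[
M_{\one_{A_n}}x-b_nE(t)=\sum_{l\in L}a_l\bigl(E(l)-E(t)\bigr)+M_{\one_{A_n}}(x-P_mx).
\]
Using \eqref{eq:tail} and the continuity of $E$, we obtain
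\[
\bigl\|b_n^{-1}M_{\one_{A_n}}x-E(t)\bigr\|\le2\sup_{t'\in K_n}\|E(t')-E(t)\|+\frac{\kappa^2\|x\|}n\longrightarrow0.
\]
Pass to a subsequence along which $ib_n/|b_n|$ converges, and call the limit $\zeta_t$. Given $s\in\mathbb R$, let $u_n:=\exp(is\one_{A_n}/|b_n|)$. If $A$ is a clopen set containing $t$, then $u_n\in\mathscr G(A)$ for large $n$, and along the subsequence
\[
M_{u_n}x-x=\bigl(e^{is/|b_n|}-1\bigr)b_n\cdot b_n^{-1}M_{\one_{A_n}}x\longrightarrow s\zeta_tE(t).
\]

\smallskip
\noindent\emph{Step 2: A complex line at each point.}
We show that $cE(t)\in Y(A)$ for all $t\in\Delta$, all $c\in\C$ and all clopen sets $A$ containing $t$.

For $m\ge1$, let $j$ be the integer with $m(j)=m$ whose first $m-1$ digits are those of $t$, and let $k:=j+2^m$. Then $k^-=j$, and $C_j$ is the disjoint union of $[j]_{m+1}$ and $[k]_{m+1}=C_k$. As $m\to\infty$, the point $j$ tends to $t$ in $\Delta$, and $C_j\subset A$ for large $m$. By \eqref{eq:masses},
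\[
\alpha:=\nu_x([j]_{m+1})=2^jx_j-2^kx_k,\qquad\beta:=\nu_x([k]_{m+1})=2^kx_k.
\]
Put $R:=|\alpha|+|\beta|+|c|$. Then
\begin{equation}
\label{eq:R}
2^{-k}R\le|x_j|+2|x_k|+2^{-k}|c|\longrightarrow0\qquad(m\to\infty).
\end{equation}

We have $|\alpha+c-2R|\ge|\alpha|$ and $|\beta+2R|\ge|\beta|$. As $s$ runs through $\mathbb R$, the number $|\alpha+s\zeta_j|$ takes every value in $[|\alpha|,\infty)$, and $|\beta+s\zeta_k|$ takes every value in $[|\beta|,\infty)$. So there are $s_1,s_2\in\mathbb R$ and $\lambda_1,\lambda_2\in\T$ with
\begin{equation}
\label{eq:phases}
\lambda_1(\alpha+s_1\zeta_j)=\alpha+c-2R,\qquad\lambda_2(\beta+s_2\zeta_k)=\beta+2R.
\end{equation}
By Step~1 and \eqref{eq:additive}, the vector $h:=s_1\zeta_jE(j)+s_2\zeta_kE(k)$ belongs to $Y(C_j)$. Let $v\in\mathscr G(C_j)$ equal $\lambda_1$ on $[j]_{m+1}$ and $\lambda_2$ on $[k]_{m+1}$. Then $M_v(x+h)-x\in Y(C_j)$. By \eqref{eq:masses}, \eqref{eq:phases} and \eqref{eq:dipole},
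\begin{align*}
M_v(x+h)-x
&=M_{v-1}P_{m+1}x+M_vh+M_{v-1}(x-P_{m+1}x)\\
&=(c-2R)E(j)+2R\,E(k)+M_{v-1}(x-P_{m+1}x)\\
&=cE(j)+2^{1-k}R\,e_k+M_{v-1}(x-P_{m+1}x).
\end{align*}
Let $m\to\infty$. The first term tends to $cE(t)$, and the second tends to $0$ by \eqref{eq:R}. The third has norm at most $2\kappa\|x-P_{m+1}x\|$ by \eqref{eq:tail}, so it also tends to $0$. Since $Y(A)$ is closed and contains $Y(C_j)$ for large $m$, it contains $cE(t)$.

\smallskip
\noindent\emph{Step 3: Conclusion.}
Let $t_1,\dots,t_n$ be distinct points of $\Delta':=\Delta\setminus\{0,\dots,r\}$. Choose pairwise disjoint clopen neighbourhoods of them inside $\Delta'$, and let $A$ be their union. Then $\mathscr G(A)\subset\mathscr G_r$. By Step~2 and \eqref{eq:additive}, $Y(A)$ contains every linear combination of $E(t_1),\dots,E(t_n)$. Hence the closure of $\{M_ux:u\in\mathscr G_r\}$ contains $x+\operatorname{span}E(\Delta')$. This set is dense in $X$, because $\Delta'$ is dense in $\Delta$.
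\end{proof}

\section{Proofs of the Claims}
\label{sec:claims}

\subsection{Proof of Claim~\ref{claim:good}}
\label{sub:claim-good}

Write $N=N_k$ and $D=D_k$, and put
\[
\tau_k:=\sum_{m\ge N}|z_m|^p\rho_m.
\]
Since $z\in\ell_p(\rho)$, we have $\tau_k\to0$. We bound the proportion of $n\in I_k$ for which each condition in \eqref{eq:good} fails.

\smallskip
\noindent\emph{Step 1: The first $D$ coordinates.}
If $n\in I_k$ and $0\le d<D$, then $N\le n+d\le4N$. Each integer has at most $D$ representations of the form $n+d$. By Lemma~\ref{lem:rho}(d) and \eqref{eq:scales},
\[
\frac1N\sum_{n\in I_k}\sum_{d=0}^{D-1}|z_{n+d}|^p
\le\frac DN\sum_{m=N}^{4N}|z_m|^p
\le25\cdot2^kD\,\tau_k\le25D^2\tau_k.
\]
If the first condition in \eqref{eq:good} fails at $n$, the inner sum on the left exceeds $D^{2p}\ge D^2$. The proportion of such $n$ is therefore at most $25\tau_k$.

\smallskip
\noindent\emph{Step 2: The remaining coordinates.}
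Changing the order of summation gives
\[
\frac1N\sum_{n\in I_k}\sum_{d\ge D}|z_{n+d}|^p\rho_d=\sum_{m\ge N}c_m|z_m|^p,
\qquad
c_m:=\frac1N\sum_{\substack{n\in I_k\\ m-n\ge D}}\rho_{m-n}.
\]
If $m\le4N$, then parts (c) and (d) of Lemma~\ref{lem:rho} yield
\[
c_m\le\frac1N\sum_{d\ge D}\rho_d\le\frac{6\cdot2^{-k}}N\le150\rho_m.
\]
If $m>4N$, then $m\le2(m-n)$ for all $n\in I_k$, and part (b) yields $c_m\le4\rho_m$. The average above is thus at most $150\tau_k$. So the second condition in \eqref{eq:good} fails for a proportion at most $150\delta^{-p}\tau_k$ of the elements of $I_k$.

For large $k$ we have $(25+150\delta^{-p})\tau_k\le1/2$, and Claim~\ref{claim:good} follows.

\subsection{Proof of Claim~\ref{claim:powers}}
\label{sub:claim-powers}

Choose $m$ such that $u$ is of level $m$ and $K:=2^m>r$. Write $u=e^{2\pi i\psi}$ with $\psi:\Delta\to[0,1)$. Then $\psi$ is of level $m$ and vanishes at $0,1,\dots,r$. By \eqref{eq:triangular}, the functions $\chi_k$, $k<K$, form a basis of the real functions of level $m$. So
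\[
\psi=\sum_{k<K}\theta_k\chi_k\qquad\text{with }\theta_k\in\mathbb R.
\]
Evaluating successively at $0,1,\dots,r$ and using \eqref{eq:triangular} again, we find $\theta_0=\dots=\theta_r=0$.

By the Chinese remainder theorem, there is an integer $n$ with $0\le n<Q_K$ and
\[
n\equiv\lfloor q_k\theta_k\rfloor\pmod{q_k}\qquad(k<K).
\]
Put
\[
\varepsilon_k:=\frac{\lfloor q_k\theta_k\rfloor}{q_k}-\theta_k\quad(k<K),
\qquad
\varepsilon_k:=\frac n{q_k}\quad(k\ge K).
\]
Then $\varepsilon_k=0$ for $k\le r$, and $|\varepsilon_k|\le Q_k/q_k$ for every $k$. For $k<K$, the number $n/q_k-\theta_k-\varepsilon_k$ is an integer. The operators $M_{\chi_k}$ are commuting idempotents, so $\exp(2\pi i\,lM_{\chi_k})=I$ for every integer $l$. Consequently,
\[
T^n=W\exp(2\pi iM_\psi),\qquad\text{where }W:=\exp\Bigl(2\pi i\sum_{k>r}\varepsilon_kM_{\chi_k}\Bigr).
\]
By \eqref{eq:multiplier}, $\exp(2\pi iM_\psi)=M_u$. By \eqref{eq:primes},
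\[
\|W-I\|\le\exp\Bigl(\sum_{k>r}2^{-k}\Bigr)-1=\exp(2^{-r})-1.
\]
This establishes Claim~\ref{claim:powers}.

\end{document}
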